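\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,cite,indentfirst}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\rref}{\rho_R^{\rm ref}}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Justification of the Bogoliubov method for open quantum systems without exponential decay of correlations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bogoliubov method gives the Redfield equation and its corrections as formal series, assuming that the joint system-reservoir state becomes a linear function of the reduced state. We justify this assumption for a finite system weakly coupled to a Gaussian reservoir with rapidly decaying correlations. We construct an exact recovery operator and an exact time-independent generator whose asymptotic expansions are the formal series. The joint state approaches the kinetic states at a rate independent of the coupling, with no error left at large times. Under the Fermi golden rule condition, decay as $t^{-p}$ with $p>2$ suffices, and the rate $t^{1-p}$ is optimal. Kinetic states can be approximated by physical states to all orders, but the relaxing ones cannot be exactly positive.
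\end{abstract}

\section{Introduction}

The reduced state of an open quantum system does not in general obey a closed differential equation. Bogoliubov's idea \cite{Bog} is that such an equation appears after a short transient, because the state of the whole becomes a functional of the state of the part. Trushechkin \cite{Tr} applied this idea to a finite system coupled with strength $\lambda$ to a reservoir. He looked for a linear recovery operator $\R$ and a time-independent generator $\G$ such that
\begin{equation}\label{Ansatz}
\rho(t)=\R\rho_S(t),\qquad \dot\rho_S=\G\rho_S
\end{equation}
solves the von Neumann equation. The functionals $\R\rho_S$ are called kinetic states. He obtained $\R$ and $\G$ as formal series in $\lambda$, and his theorem states that every coefficient is finite if the reservoir is Gaussian and its correlations decay faster than any power. As the main open problem he asked whether solutions of the form (\ref{Ansatz}) exist, and whether physically relevant solutions approach them.

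In this paper we answer both questions under the same assumptions on the reservoir. For small fixed $\lambda$ we construct an exact pair $(\R,\G)$ (Theorem~\ref{ThEx}) which has the formal series as its asymptotic expansion (Theorem~\ref{ThAs}). For product initial states, and for the correlated states produced from them by earlier evolution, we prove that
\begin{equation}\label{Intro}
\rho(t)-\R\rho_S(t)=O\big(\lambda(1+t)^{-N}\big),\qquad
\dot\rho_S-\G\rho_S=O\big(\lambda^2(1+t)^{-N}\big)
\end{equation}
uniformly in $t\geq0$ and $\lambda<\lambda_0(N)$, for every $N$ (Theorem~\ref{ThRel}). The first estimate holds on each polynomial in system operators and reservoir fields at nonnegative times. No spectral gap, nondegeneracy or thermal equilibrium is assumed, and sufficiently fast power decay is enough for a given $N$.

Rigorous weak-coupling theory begins with Davies \cite{Davies}. Resonance theory extends his approximation to all times for thermal reservoirs under the Fermi golden rule condition, with error $O(\lambda^2)$ under analyticity assumptions \cite{MerkliRes}. For power-law decay and correlated initial states, Merkli \cite{MerkliCorr} describes the joint state as a Markovian product term plus a decaying correlation term, with a remainder $O(\lambda^{1/4})$. De Roeck and Kupiainen \cite{DK} prove convergence to a steady state for integrable correlations. Agerskov and Nathan \cite{AN} recently bounded the residuals of time-local master equations of arbitrary order for product initial states. Their bounds are exponentially small in $1/\lambda$ for exponentially decaying correlations, but they do not tend to zero with time, and they concern only the reduced state.

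An exact time-independent generator is known for equations whose memory kernel is small and exponentially bounded \cite{Brandner}. It solves the fixed-point equation of Nestmann, Bruch and Wegewijs \cite{NBW}, in which the kernel is integrated against $e^{-\G u}$. This factor grows exponentially, so the integral in general diverges under the assumptions of Ref.~\cite{Tr}. Related effects of slow decay were studied in Refs.~\cite{Ter,Lampert}. We cut off each mode of $e^{-\G u}$ at its own relaxation time. We then remove the resulting defect exactly, by a correction that is invisible to the reduced dynamics.

Finally, we examine positivity. A linear consistent recovery operator with correlations cannot be positive on all density matrices \cite{Pechukas}, and Ref.~\cite{Tr} therefore works with a positivity domain. We show that for a relaxing system this domain is a single point. For a thermal reservoir, restricting to future observables does not restore positivity near equilibrium. On the other hand, $\R$ agrees to all orders with a map that takes a large set of density matrices to physical states (Theorems~\ref{ThPos} and~\ref{ThKMS}).

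\section{Problem statement}

Let $\mathcal H_S=\mathbb C^d$ and
\begin{equation}
H=H_S+H_R+\lambda H_I,\qquad H_I=\sum_\alpha T_\alpha\otimes B_\alpha,
\end{equation}
where the sum is finite and $T_\alpha$, $B_\alpha$ are Hermitian. For $x=(\alpha,s)$ we write $B(x)=e^{iH_Rs}B_\alpha e^{-iH_Rs}$ and $x+t=(\alpha,s+t)$. The reference state $\rref$ is stationary and Gaussian. Its odd moments vanish, and its even moments are given by Wick's rule with $C(x,y)=\langle B(x)B(y)\rangle_R=C_{\alpha\beta}(s-s')$ for $y=(\beta,s')$. We assume that $C_{\alpha\beta}$ is continuous and
\begin{equation}\label{Decay}
|C_{\alpha\beta}(t)|\leq c\,(1+|t|)^{-p}.
\end{equation}
Define the superoperators $\G_0=-i[H_S,\,\cdot\,]$, $\mathcal C_\alpha=-i[T_\alpha,\,\cdot\,]$ and
\begin{equation}
\D(\alpha,s)\sigma=-i\sum_\beta\big(C_{\alpha\beta}(s)T_\beta\sigma-\overline{C_{\alpha\beta}(s)}\,\sigma T_\beta\big).
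\end{equation}
The Redfield generator is $\G_0+\lambda^2\G_2$, where
\[
\G_2=\sum_\alpha\int_0^\infty \mathcal C_\alpha e^{\G_0s}\D(\alpha,s)e^{-\G_0s}\,ds.
\]
The time average $\bar\G_2$ of $e^{-\G_0t}\G_2e^{\G_0t}$ is the Davies generator. We treat two cases together.
\begin{itemize}
\item[(A)] $p>2d^2$. In this case put $D=d^2-1$.
\item[(B)] $p>2$, and all eigenvalues of $\bar\G_2$ on traceless matrices have negative real parts (the Fermi golden rule condition). In this case put $D=0$.
\end{itemize}
In both cases
\begin{equation}
q:=p-1-D>D+1.
\end{equation}
The assumptions of Ref.~\cite{Tr} give case (A) with arbitrarily large $p$. Matrices carry the trace norm and superoperators the induced norm. We write $a\lesssim b$ if $a\leq cb$ with a constant that depends only on $H_S$, $T_\alpha$, $C_{\alpha\beta}$ and $p$. Throughout, $0<\lambda<\lambda_0\leq1$, where $\lambda_0$ depends on the same data.

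Let $\mathfrak A$ be the algebra generated by the system operators and the symbols $B(x)$, with the relations $[B(x),B(y)]=C(x,y)-C(y,x)$. This is the operator algebra of Ref.~\cite{Tr} when the operators $B(x)$ are linearly independent, as they are for a single coupling operator. Let $\mathfrak A_+$ be the subalgebra in which only times $s\geq0$ occur. We call a linear functional $\rho$ on $\mathfrak A$ \emph{admissible} if its moments are continuous in the times and, for every $T$, there is an $a$ such that
\[
|\rho(A\otimes B(x_1)\cdots B(x_n))|\leq a^{n+1}\sqrt{n!}\,\|A\|\qquad\text{for } s_1,\dots,s_n\geq-T.
\]

Consider series $\sum_n\int m_n(dx_1\dots dx_n)\otimes B(x_1)\cdots B(x_n)$, where the matrix measures $m_n$ are supported in one bounded time interval and have total variation at most $a^{n+1}/n!$ for some $a$. We call them Dyson-type series. They form a $*$-algebra to which admissible functionals extend. Positive functionals remain positive, as one sees by truncating the series and taking Riemann sums. The main example is
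\[
W(t)=T_+\exp\Big\{-i\lambda\int_0^tH_I(s)\,ds\Big\}.
\]
If $b(t)$ is the free Heisenberg evolution of $b$, the interacting one is $\hat b(t)=W(t)^*b(t)W(t)$. We put $(\U(t)\rho)(b)=\rho(\hat b(t))$, and denote this group at $\lambda=0$ by $\U_0(t)$. The GNS space of $\rref$ is a Fock space $\mathcal F$. On $\mathcal H_S\otimes\mathcal F$ the series $W(t)$ converges on finite-particle vectors and defines a unitary operator.

Let $\G$ be a superoperator and $\R$ a linear map from matrices to admissible functionals, both preserving Hermiticity. We call $(\R,\G)$ a \emph{kinetic pair} if, for all $\sigma$ and $t$,
\begin{gather}
\Tr_R\R\sigma=\sigma,\qquad \U(t)\R=\R e^{\G t},\label{Pair}\\
\U_0(v)\R e^{-\G_0v}\sigma\to\R_0\sigma:=\sigma\otimes\rref\quad\text{on $\mathfrak A$ as }v\to+\infty.\label{Bound}
\end{gather}
These are the consistency property, the invariance property and the boundary condition of Ref.~\cite{Tr}. Positivity is not part of the definition. We return to it in Section~\ref{SecPos}.

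\section{Hierarchy of correlations}

For an unordered list $X$ of points $x=(\alpha,s)$, let $|X|$ be its length and $\ell(X)$ its largest time, with $\ell(\emptyset)=0$. We write $X\geq-T$ if all its times are at least $-T$. The Wick products ${:}B(X){:}$ are Hermitian and satisfy
\[
B(y)\,{:}B(X){:}={:}B(X\cup y){:}+\sum_{x\in X}C(y,x)\,{:}B(X\setminus x){:}\,.
\]
Multiplication from the right gives the same formula with $C(x,y)$. A functional $\rho$ is equivalent to the family of matrices $F(X)$ defined by
\[
\Tr[AF(X)]=\rho(A\otimes{:}B(X){:}).
\]
Thus $F(\emptyset)=\rho_S$, and the product state $\R_0\rho_S$ has $F(X)=0$ for all $X\neq\emptyset$. Admissibility means that $F$ is continuous and $\|F(X)\|\leq a^{|X|+1}\sqrt{|X|!}$ for $X\geq-T$, with $a=a(T)$.

By the two multiplication rules, the von Neumann equation becomes
\begin{equation}\label{Hier}
\partial_tF(X)=(\G_0+\partial)F(X)+\lambda\sum_\alpha\mathcal C_\alpha F(X\cup(\alpha,0))+\lambda\sum_{x\in X}\D(x)F(X\setminus x).
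\end{equation}
Here $\partial F(X)=\frac{d}{dv}F(X+v)|_{v=0}$, and $\partial_t-\partial$ is understood as a derivative along the lines $X+t=\text{const}$. This is an analog of the BBGKY chain and a continuous form of the hierarchy of Tanimura and Kubo \cite{TK}. We say that the second term on the right absorbs a line and the third one emits a line.

Iterate (\ref{Hier}) around the free evolution $(\U_0(t)F)(X)=e^{\G_0t}F(X+t)$. For $|X|=n$, the $k$th iterate is bounded by $a^{n+1}(ca\lambda|t|)^k\sqrt{(n+k)!}/k!$. Hence the series converges to $\U(t)F$, which is the only solution that is admissible locally uniformly in $t$. For $t\geq0$, its values at $X\geq-t$ depend only on the initial values at $X\geq0$. In particular, the forward problem is closed on $X\geq0$, that is, on $\mathfrak A_+$.

We now resum the series. Each term is a diagram. Every line in it comes from the initial data or is emitted, and every line is absorbed or survives as an element of $X$. Let $Y$ be a list with times in $[0,t]$. Define a superoperator $M_t(X|Y)$ as follows. Evolve $\sigma\otimes\rref$ over $[0,t]$ with the full dynamics. Along the way, apply $\lambda\mathcal C_\beta$ at time $u$ for each $(\beta,u)\in Y$, and $\lambda\D(x+t-v_x)$ at time $v_x$ for each $x\in X$. Then take the partial trace and integrate each $v_x$ over $[0,t]$.

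Between the insertions, the full dynamics generates precisely the lines that are both emitted and absorbed in $[0,t]$. Summing over these lines, we get
\begin{equation}\label{Resum}
(\U(t)F)(X)=\sum_{J\subset X}\int_{[0,t]}dY\,M_t(J|Y)\,F\big(Y\cup((X\setminus J)+t)\big).
\end{equation}
Here $\int dY=\sum_k\frac1{k!}\int dy_1\dots dy_k$ includes the sums over the indices $\beta$. The list $Y$ labels the absorbed initial lines, and $J$ labels the emitted lines that survive.

The full dynamics preserves the trace norm on $\mathcal H_S\otimes\mathcal F$, and the insertions are sums of left and right multiplications by matrices. Consequently, for $X\geq0$ and some constant $c_1$,
\begin{equation}\label{Mbound}
\begin{split}
&\|M_t(X|Y)\|\leq(c_1\lambda)^{|Y|}\prod_{(\alpha,s)\in X}\eta_t(s),\\
&\eta_t(s)=c_1\lambda\min\{\phi(s),\,t(1+s)^{-p}\},\qquad\phi(s)=(1+s)^{1-p}.
\end{split}
\end{equation}
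We choose $c_1$ so that also $\|\D(\alpha,s)\|\leq c_1(1+|s|)^{-p}$, and assume $c_1\lambda\leq1$. Wick's rule is combined with unitarity in the same way in Refs.~\cite{NR,AN}.

\section{Decay of the memory}

In this section all lists satisfy $X\geq0$. Let $Q$ delete the component $F(\emptyset)$. Let $\mathcal L_Q$ be the right-hand side of (\ref{Hier}) for $X\neq\emptyset$ with $F(\emptyset)$ replaced by zero, and let $\V(t)$ be the corresponding propagator. It is given by a convergent series, as above. Put $\mathbf cF=\sum_\alpha\mathcal C_\alpha F((\alpha,0))$. Let $\mathbf d\sigma$ be the family whose only nonzero components are $(\mathbf d\sigma)(x)=\D(x)\sigma$. Duhamel's formula gives the Nakajima--Zwanzig representation
\begin{equation}\label{NZ}
\begin{split}
\dot\rho_S&=\G_0\rho_S+\lambda\,\mathbf c\,QF,\\
QF(t)&=\V(t)QF(0)+\int_0^t\Y(u)\rho_S(t-u)\,du,\qquad\Y(u)=\lambda\V(u)\mathbf d.
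\end{split}
\end{equation}
For $j=0,1$ define
\[
\|F\|_j=\sup_{X\neq\emptyset}\frac{(1+\ell(X))^j\,\|F(X)\|}{\prod_{(\alpha,s)\in X}\phi(s)}.
\]

\begin{lemma}\label{LemMem}
For $F=QF$ and $t\geq0$,
\begin{align}
\|(\V(t)F)(X)\|&\lesssim2^{|X|}\phi(t)\|F\|_0,\label{Vb}\\
\|\Y(t;X)\|&\lesssim2^{|X|}\lambda\,(1+t+\ell(X))^{-p}.\label{Yb}
\end{align}
\end{lemma}

\begin{proof}
The propagator $\V(t)$ is the sum of the diagrams in which at least one line is present at every instant. This constraint holds automatically as long as an initial line is present. The diagrams in which an initial line survives therefore sum to the part of (\ref{Resum}) with $J\neq X$, which we denote by $\mathcal A(t)F$. We cut every other diagram just after the time $u$ at which its last initial line is absorbed. This gives
\begin{equation}\label{Renewal}
\V(t)=\mathcal A(t)+\int_0^t\V(t-u)\mathcal B(u)\,du,
\end{equation}
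where, for $X\neq\emptyset$,
\[
(\mathcal B(u)F)(X)=\lambda\sum_\beta\mathcal C_\beta\int_{[0,u]}dY\,M_u(X|Y)\,F(Y\cup(\beta,u)).
\]
Since $p>2$, the function $\phi$ is integrable, so $\int dY\prod_{(\beta,u)\in Y}c_1\lambda\phi(u)\lesssim1$. By (\ref{Mbound}), for $j=0,1$,
\begin{align}
\|(\mathcal B(u)F)(X)\|&\lesssim\lambda(1+u)^{1-p-j}\|F\|_j\prod_{X}\eta_u(s),\notag\\
\|(\mathcal A(t)F)(X)\|&\lesssim\|F\|_j\sum_{J\subsetneq X}(1+t+\ell(X\setminus J))^{1-p-j}\prod_{J}\eta_t(s).\label{Ab}
\end{align}
The first of these estimates implies
\[
\|\mathcal B(u)\|_{0\to0}+\|\mathcal B(u)\|_{1\to1}\leq c\lambda^2\phi(u),\qquad
\|\mathcal B(u)\|_{1\to0}\leq c\lambda^2(1+u)^{-p}.
\]
For the norm $1\to1$ we used the second entry of the minimum in $\eta_u$ at the latest point of $X$.

By (\ref{Ab}), $\|(\mathcal A(t)F)(X)\|\lesssim2^{|X|}(1+t)^{1-p-j}\|F\|_j$. For $j=1$ we also have
\begin{equation}\label{Ab2}
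\|(\mathcal A(t)F)(X)\|\lesssim2^{|X|}(1+\ell(X))^{-p}\|F\|_1.
\end{equation}
Indeed, this bound is immediate for the terms in which the latest point of $X$ is outside $J$. In the other terms we use $(1+t)^{-p}\eta_t(s)\leq(1+s)^{-p}$ at that point.

Now iterate (\ref{Renewal}). The remainder tends to zero for fixed $t$ and $X$ if $c\lambda^2\int\phi<1$. Thus $\V(t)$ is the sum over $k\geq0$ of the integrals of
\[
\mathcal A(t_{k+1})\mathcal B(t_k)\cdots\mathcal B(t_1)\qquad\text{over}\quad t_1+\dots+t_{k+1}=t.
\]
One of the $t_i$ is at least $t/(k+1)$. We bound the corresponding factor pointwise and integrate over the other variables. Using the norm $\|\cdot\|_0$ throughout, we bound the $k$th term by a constant times $2^{|X|}(k+1)^{p+1}(c'\lambda^2)^k\phi(t)\|F\|_0$. This proves (\ref{Vb}).

If $\|F\|_1<\infty$, we use the norm $\|\cdot\|_1$ before the long step and the norm $\|\cdot\|_0$ after it. The same argument then gives
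\[
\|(\V(t)F)(X)\|\lesssim2^{|X|}(1+t)^{-p}\|F\|_1.
\]
Using the norm $\|\cdot\|_1$ throughout, together with (\ref{Ab2}), gives this bound with $\ell(X)$ in place of $t$. Since $\|\mathbf d\sigma\|_1\lesssim\|\sigma\|$, the two bounds imply (\ref{Yb}).
\end{proof}

\section{Construction of the recovery operator and the generator}

By (\ref{NZ}), we would like to have $Q\R=\int_0^\infty\Y(u)e^{-\G u}du$. This integral in general diverges, so we introduce cutoffs. Let $\mathfrak G$ be the compact convex set of superoperators $\G$ that preserve Hermiticity, satisfy $\Tr\G\sigma=0$ for all $\sigma$, and obey
\[
\|\G-\G_0-\lambda^2\G_2\|\leq\theta\lambda^2.
\]
Here $\theta=1$ in case (A), and $\theta$ is a small constant in case (B). On this set $\|e^{\G t}\|\leq e^{c\lambda^2|t|}$. Put $\tau_k=2^k\lambda^{-2}$ for $k\geq0$.

\begin{lemma}\label{LemCut}
There are a constant $\gamma\in(0,1]$ and superoperators $\chi_k$, $k\geq0$, which depend continuously on $\G\in\mathfrak G$, commute with $\G$, preserve Hermiticity, and satisfy for $t\geq0$
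\begin{equation}\label{Cut}
\|\chi_ke^{-\G t}\|\lesssim2^{kD}e^{2t/\tau_k},\qquad
\|(1-\chi_k)e^{\G t}\|\lesssim2^{kD}e^{-\gamma t/\tau_k}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case (B).} On traceless matrices, choose $\mathcal S$ with $[\G_0,\mathcal S]=\bar\G_2-\G_2$. Conjugation by $1+\lambda^2\mathcal S$ turns $\G$ into $\G_0+\lambda^2\bar\G_2+O(\theta\lambda^2+\lambda^4)$. Since $\G_0$ and $\bar\G_2$ commute, Duhamel's formula gives $\|e^{\G t}\|\lesssim e^{-\gamma\lambda^2t}$ on this subspace for small $\theta$ and $\lambda$. Hence $\G$ has a unique stationary matrix of unit trace,
\[
\rho_*=I/d+\int_0^\infty e^{\G t}\G(I/d)\,dt.
\]
It is continuous in $\G$, and it is bounded because $\G I=O(\lambda^2)$. We take $\chi_k=\Pi:=\rho_*\Tr(\cdot)$ for all $k$.

\emph{Case (A).} Put $n=d^2$. The Hermitian part of $\G$ with respect to the Hilbert--Schmidt product is $O(\lambda^2)$. Hence so is the strictly triangular part of its Schur form. Expanding the resolvent in this nilpotent part, we obtain
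\[
\|(\zeta-\G)^{-1}\|\lesssim\sum_{j=0}^{n-1}\lambda^{2j}\operatorname{dist}(\zeta,\operatorname{spec}\G)^{-j-1}.
\]
Let $\varepsilon=1/(4n\tau_k)$. For $\delta\in[1/\tau_k,2/\tau_k]$ put
\[
w(\delta)=\max\{0,\ \operatorname{dist}(-\delta,\operatorname{Re}\operatorname{spec}\G)-\varepsilon\}.
\]
This function is positive on at least half of the interval.

Where $w(\delta)>0$, let $P_\delta$ be the Riesz projection onto the eigenvalues with $\operatorname{Re}z>-\delta$. In the Cauchy formula for $P_\delta e^{-\G t}$, integrate over the boundary of the union of the discs of radius $\varepsilon$ around these eigenvalues. For $(1-P_\delta)e^{\G t}$ do the same with the other eigenvalues. The contours have length at most $2\pi n\varepsilon$, stay at distance $\varepsilon$ from the spectrum, and do not cross the line $\operatorname{Re}\zeta=-\delta$. Therefore $P_\delta$ satisfies (\ref{Cut}) with $D=n-1$ and $\gamma=1$. The average $\chi_k=\int wP_\delta\,d\delta/\int w\,d\delta$ satisfies the same bounds and is continuous in $\G$. It preserves Hermiticity because the half-planes are symmetric under complex conjugation.
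\end{proof}

Let $\chi(u)=1$ for $u<\tau_0$, and $\chi(u)=\chi_k$ for $\tau_k\leq u<\tau_{k+1}$. For $t,u\geq0$ define
\[
\Theta(u)=\chi(u)e^{-\G u},\qquad\Xi(t,u)=\big(1_{\{u\leq t\}}-\chi(u)\big)e^{\G(t-u)}.
\]
The first bound in (\ref{Cut}) applies for $u>t$ and the second for $u\leq t$. They give
\begin{equation}\label{Xi}
\|\Theta(u)\|\lesssim(1+u)^D,\qquad\|\Xi(t,u)\|\lesssim(1+u)^De^{-\gamma t/(1+u)}.
\end{equation}
We will use the elementary estimate
\begin{equation}\label{Elem}
\int_0^\infty(1+u)^{-m-1}e^{-\gamma t/(1+u)}\,du\leq c_m(1+t)^{-m},\qquad m>0.
\end{equation}

The cutoffs destroy exact invariance. The next lemma restores it without changing the generator.

\begin{lemma}\label{LemCorr}
Let $E(X)$ be a continuous superoperator-valued function of nonempty $X\geq0$, with $E(X+w)\to0$ as $w\to+\infty$. Suppose that $\|E(X)e^{\G v}\|\leq2^{|X|}e(v)$ for $v\geq0$, where $e$ is integrable. Then there is a continuous $Z'$ such that
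\[
\mathcal L_QZ'-Z'\G=-E,\qquad\mathbf cZ'=0,\qquad\|Z'(X)e^{\G t}\|\leq3^{|X|}\int_t^\infty e(v)\,dv
\]
for $t\geq0$, and $Z'(X+w)\to0$ as $w\to+\infty$.
\end{lemma}

\begin{proof}
Let $\min X$ be the earliest time in $X$. Put $Z'(\emptyset)=0$ and define, by induction on $|X|$,
\[
Z'(X)=-\int_0^{\min X}e^{-\G_0v}\Big\{E(X-v)+\lambda\sum_{x\in X}\D(x-v)\,Z'((X\setminus x)-v)\Big\}e^{\G v}\,dv.
\]
Then $Z'(X)=0$ whenever $\min X=0$. Hence $\mathbf cZ'=0$, and the absorption term in $\mathcal L_QZ'$ vanishes. Differentiation along $X+v$ now gives the required equation.

Unfold the recursion, and collect the terms in which the factors $\D$ belong to a given sublist $J\subsetneq X$. The different orderings of $J$ correspond to disjoint integration regions, and $\lambda\int_0^\infty\|\D(\alpha,s)\|ds\leq1$. Thus
\[
\|Z'(X)e^{\G t}\|\leq\sum_{J\subsetneq X}\int_0^{\min(X\setminus J)}\big\|E((X\setminus J)-v)\,e^{\G(v+t)}\big\|\,dv.
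\]
The bound follows from $\sum_J2^{|X\setminus J|}\leq3^{|X|}$. The limit follows by dominated convergence.
\end{proof}

\begin{theorem}\label{ThEx}
In cases (A) and (B), for every sufficiently small $\lambda$ there is a kinetic pair $(\R,\G)$ with $\G=\G_0+\lambda^2\G_2+o(\lambda^2)$. For $X\geq0$ it has the form $\R=\R_0+Z+Z'$, where
\begin{gather}
Z=\int_0^\infty\Y(u)\Theta(u)\,du,\qquad\G=\G_0+\lambda\,\mathbf cZ,\label{Fix}\\
\|Z'(X)e^{\G t}\|\lesssim3^{|X|}\lambda\,(\lambda^{-2}+t)^{-q},\qquad t\geq0.\label{Zp}
\end{gather}
\end{theorem}

\begin{proof}
\emph{The generator.} By (\ref{Yb}) and (\ref{Xi}), the integral $Z$ converges for every $\G\in\mathfrak G$, depends continuously on $\G$, and satisfies
\begin{equation}\label{Zb}
\|Z(X)\|\lesssim2^{|X|}\lambda(1+\ell(X))^{-q}.
\end{equation}
For fixed $u$, as $\lambda\to0$ and uniformly on $\mathfrak G$,
\[
\lambda^{-1}\mathbf c\Y(u)\Theta(u)\to\sum_\alpha\mathcal C_\alpha e^{\G_0u}\D(\alpha,u)e^{-\G_0u}.
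\]
The left-hand side is $O((1+u)^{D-p})$. Hence $\lambda\mathbf cZ=\lambda^2\G_2+o(\lambda^2)$ uniformly on $\mathfrak G$. This superoperator preserves Hermiticity and has traceless range. So $\G\mapsto\G_0+\lambda\mathbf cZ$ maps $\mathfrak G$ continuously into itself, and Brouwer's theorem gives a solution of (\ref{Fix}). We fix any such solution.

\emph{The defect.} We have $\partial_u\Y=\mathcal L_Q\Y$ and $\Y(0)=\lambda\mathbf d$. Integrating by parts on each interval where $\chi$ is constant, we find
\begin{equation}\label{Defect}
\mathcal L_QZ+\lambda\mathbf d-Z\G=E:=\sum_{k\geq0}\Y(\tau_k)(\chi_{k-1}-\chi_k)e^{-\G\tau_k},
\end{equation}
where $\chi_{-1}=1$. This holds first in the sense of distributions along each line $X+v$, and then classically, since all terms other than $\partial Z$ are continuous. Next,
\[
\|(\chi_{k-1}-\chi_k)e^{\G(v-\tau_k)}\|\lesssim2^{kD}e^{-\gamma v/\tau_k},\qquad v\geq0.
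\]
For $v\leq\tau_k$ this follows from the first bound in (\ref{Cut}), and for $v\geq\tau_k$ from the second. Therefore
\begin{equation}\label{Eb}
\|E(X)e^{\G v}\|\lesssim2^{|X|}\lambda\sum_{k\geq0}\tau_k^D(\tau_k+\ell(X))^{-p}e^{-\gamma v/\tau_k}.
\end{equation}
Lemma~\ref{LemCorr} provides $Z'$. The bound (\ref{Zp}) follows from $\sum_k\tau_k^{-q}e^{-\gamma t/\tau_k}\lesssim(\tau_0+t)^{-q}$.

\emph{Invariance.} Put $\R=\R_0+Z+Z'$. Then $\Tr_R\R=1$ and
\[
\G=\G_0+\lambda\mathbf c(Z+Z'),\qquad\mathcal L_Q(Z+Z')+\lambda\mathbf d=(Z+Z')\G.
\]
These equations say that $\R e^{\G t}\sigma$ solves (\ref{Hier}) for $X\geq0$. Since $\|\R(X)\|\lesssim3^{|X|}$, uniqueness gives $\U(t)\R=\R e^{\G t}$ on $\mathfrak A_+$ for $t\geq0$.

For $X\geq-T$ we define $\R(X)=(\U(T)\R e^{-\G T})(X)$, which uses only the values already constructed. By the identity just proved and the semigroup property, this definition does not depend on $T$. The extension is admissible and satisfies (\ref{Pair}) on $\mathfrak A$ for $t\geq0$, and hence for all $t$. Every step preserves Hermiticity. Finally, $\R(X+v)\to0$ for $X\neq\emptyset$ by (\ref{Zb}) and Lemma~\ref{LemCorr}. This is the boundary condition (\ref{Bound}).
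\end{proof}

\begin{remark}\label{RemNon}
Conditions (\ref{Pair}) and (\ref{Bound}) alone do not determine the generator, even in order $\lambda^2$. In case (B), take a small fixed $\epsilon$ and put
\[
Z_\epsilon=Z+\epsilon Z(1-\Pi),\qquad\G_\epsilon=\G+\epsilon(\G-\G_0)(1-\Pi)=\G_0+\lambda\mathbf cZ_\epsilon.
\]
Then $\G_\epsilon\in\mathfrak G$ and $\G_\epsilon\Pi=0$. By (\ref{Defect}), the defect $E_\epsilon=\mathcal L_QZ_\epsilon+\lambda\mathbf d-Z_\epsilon\G_\epsilon$ is $O(2^{|X|})$, tends to zero along $X+w$, and satisfies $E_\epsilon\Pi=0$. So $E_\epsilon e^{\G_\epsilon v}$ decays exponentially in $v$, and Lemma~\ref{LemCorr} yields another kinetic pair. To leading order, its relaxation rates are $1+\epsilon$ times those of the Redfield equation. What distinguishes the pair of Theorem~\ref{ThEx} is that physical solutions approach it quickly.
\end{remark}

\section{Relaxation to the kinetic states}

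We measure the initial correlations by $\mu=\|QF(0)\|_0$. This quantity is finite in the following cases.
\begin{itemize}
\item A product state has $\mu=0$.
\item A state obtained from a product state by interacting evolution of any duration has $\mu\leq c_1\lambda$, by (\ref{Resum}) and (\ref{Mbound}). The same bound holds if the system was driven or subjected to quantum channels during that time.
\item For $b\in\mathfrak A$, the normalized state $(\R_0\sigma)(b^*\cdot b)$ has $\mu<\infty$. Indeed, by Wick's rule each point of $X$ must be paired with one of the finitely many fields in $b$ or $b^*$.
\end{itemize}

\begin{theorem}\label{ThRel}
Let $(\R,\G)$ be the pair of Theorem~\ref{ThEx}, and let the initial state be admissible with $\mu<\infty$. Then, for all $t\geq0$ and $X\geq0$,
\begin{align}
\|F(t;X)-\R(X)\rho_S(t)\|&\lesssim3^{|X|}(\lambda+\mu)(1+t)^{-q},\label{R1}\\
\|\dot\rho_S(t)-\G\rho_S(t)\|&\lesssim\lambda(\lambda+\mu)(1+t)^{-q}.\label{R2}
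\end{align}
Moreover, there is a matrix $\sigma_0$, depending linearly on the initial state, such that
\begin{equation}\label{R3}
\|\rho_S(t)-e^{\G t}\sigma_0\|\lesssim\lambda(\lambda+\mu)(1+t)^{D+1-q}.
\end{equation}
\end{theorem}

\begin{proof}
Write $|F|=\sup_{X\geq0}3^{-|X|}\|F(X)\|$ and $\psi(t)=(1+t)^{-q}$. Then $\phi\leq\psi$, and $\psi*\psi\lesssim\psi$ because $q>1$. Put $\Delta(t)=QF(t)-Z\rho_S(t)$. By (\ref{NZ}) and (\ref{Fix}), the residual of the master equation is
\[
r(t):=\dot\rho_S-\G\rho_S=\lambda\,\mathbf c\Delta(t),
\]
so that
\begin{equation}\label{Duh}
\rho_S(t)=e^{\G t}\rho_S(0)+\int_0^te^{\G(t-v)}r(v)\,dv.
\end{equation}
Substitute (\ref{Duh}) into (\ref{NZ}) and into $Z\rho_S(t)$. With $\mathcal W(t)=\int_0^\infty\Y(u)\Xi(t,u)\,du$, we obtain the closed equation
\[
\Delta(t)=\V(t)QF(0)+\mathcal W(t)\rho_S(0)+\lambda\int_0^t\mathcal W(t-v)\,\mathbf c\Delta(v)\,dv.
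\]
Estimates (\ref{Yb}), (\ref{Xi}) and (\ref{Elem}) give $|\mathcal W(t)|\lesssim\lambda\psi(t)$. The quantity $m_T=\sup_{t\leq T}|\Delta(t)|/\psi(t)$ is finite by (\ref{NZ}) and Lemma~\ref{LemMem}, and it obeys
\[
m_T\lesssim\mu+\lambda+\lambda^2m_T.
\]
For small $\lambda$ this yields $|\Delta(t)|\lesssim(\lambda+\mu)\psi(t)$, and hence (\ref{R2}).

By (\ref{Zp}), $|Z'e^{\G t}|\lesssim\lambda\psi(t)$. Together with (\ref{Duh}) and (\ref{R2}), this gives $|Z'\rho_S(t)|\lesssim(\lambda+\mu)\psi(t)$. Since $F-\R\rho_S=\Delta-Z'\rho_S$, we have proved (\ref{R1}).

Finally, put $\sigma_0=\rho_S(0)+\int_0^\infty\Theta(v)r(v)\,dv$. The integral converges because $q>D+1$. By (\ref{Duh}),
\[
\rho_S(t)-e^{\G t}\sigma_0=\int_0^\infty\Xi(t,v)r(v)\,dv,
\]
and (\ref{R3}) follows from (\ref{Xi}), (\ref{R2}) and (\ref{Elem}).
\end{proof}

Thus the joint state converges to the exact solution $\R e^{\G t}\sigma_0$ of the von Neumann equation. The matrix $\sigma_0$ accounts for the initial slip.

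Let $\Lambda(t)=\Tr_R\U(t)\R_0$ be the reduced dynamics of product states. By (\ref{Mbound}) and (\ref{NZ}),
\begin{equation}\label{Lam}
\|\Lambda(t)-e^{\G_0t}\|\lesssim\lambda^2t.
\end{equation}
Hence $\Lambda(t)$ has a bounded inverse at $t=\kappa\lambda^{-2}$ for a small constant $\kappa$. It follows that any two generators satisfying (\ref{R2}) differ by $O(\lambda^{2q+2})$.

\begin{remark}
In case (B) the exponent $q=p-1$ in (\ref{R1}) cannot be improved by any choice of a linear recovery operator. Take $H_S=\sigma_z$, $T=\sigma_z+\sigma_x$ and $C(t)=(1+|t|)^{-p}$. This function is strictly convex on $t>0$, so its Fourier transform is strictly positive and (B) holds. For product initial states and fixed $t$, as $\lambda\to0$,
\[
\lambda^{-1}F(t;(1,0))\to I(t)e^{\G_0t}\rho_S(0),\qquad I(t)=\int_0^te^{\G_0u}\D(1,u)e^{-\G_0u}\,du.
\]
Suppose that (\ref{R1}) holds for all small $\lambda$, with some $\R$ and with $g(t)$ in place of $(1+t)^{-q}$. Comparing the times $t$ and $2t$ gives $\|I(2t)-I(t)\|\lesssim g(t)+g(2t)$. But the diagonal element of $I(2t)-I(t)$ on the coherence $|0\rangle\langle1|$ has modulus $2\int_t^{2t}C(u)\,du$. So $g(t)=o(t^{1-p})$ is impossible.
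\end{remark}

\section{Expansion in powers of the coupling constant}

With $\mathcal L_I=[H_I,\,\cdot\,]$, the coefficients of Ref.~\cite{Tr} are defined for $r\geq1$ by
\begin{equation}\label{Rec}
\begin{split}
\G_r&=-i\Tr_R\mathcal L_I\R_{r-1},\\
\R_r&=-\int_0^\infty\U_0(v)\Big\{i\mathcal L_I\R_{r-1}+\sum_{n=1}^r\R_{r-n}\G_n\Big\}e^{-\G_0v}\,dv.
\end{split}
\end{equation}
In the hierarchy, $-i\lambda\mathcal L_I$ is the sum of the last two terms of (\ref{Hier}).

\begin{theorem}\label{ThAs}
Suppose that (\ref{Decay}) holds for every $p$, and let $(\R,\G)$ be the pair of Theorem~\ref{ThEx}. Then, for every $N$ and $n$, as $\lambda\to0$,
\[
\G=\sum_{r<N}\lambda^r\G_r+O(\lambda^N),\qquad
\R(X)=\sum_{r<N}\lambda^r\R_r(X)+O(\lambda^N),
\]
uniformly over $X\geq0$ with $|X|=n$.
\end{theorem}

\begin{proof}
The construction does not involve $p$. So the same pair satisfies the estimates above for each $p$ once $\lambda<\lambda_0(p)$. By (\ref{Zp}), $Z'(X)=O(\lambda^N)$ for all $N$, and it suffices to consider $\tilde\R=\R_0+Z$.

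Say that a family $G(X)$ has order $N$ if, for all $n$ and $m$,
\[
\sup_{X\geq0,\,|X|=n}(1+\ell(X))^m\|G(X)\|=O(\lambda^N).
\]
The operator $\mathcal L_I$ preserves the order, because $\D$ decays rapidly. So does the map
\[
\mathcal IG(X)=\int_0^\infty e^{\G_0v}G(X+v)e^{-\G_0v}\,dv,\qquad X\neq\emptyset.
\]
In particular, all coefficients (\ref{Rec}) are well defined. By (\ref{Zb}), $Z$ has order one. By (\ref{Eb}), $E$ has every order.

Integrate (\ref{Defect}) along $X+v$ from $v=0$ to infinity. Together with (\ref{Fix}), this gives
\begin{equation}\label{Summed}
\begin{split}
\G-\G_0&=-i\lambda\Tr_R\mathcal L_I\tilde\R,\\
Z&=-\mathcal I\big\{i\lambda\mathcal L_I\tilde\R+\tilde\R(\G-\G_0)+E\big\}.
\end{split}
\end{equation}
Without $E$, comparing powers of $\lambda$ in (\ref{Summed}) gives exactly (\ref{Rec}).

Suppose that $\tilde\R-\sum_{r<N}\lambda^r\R_r$ has order $N$, as it does for $N=1$. The first equation in (\ref{Summed}) gives the expansion of $\G$ with error $O(\lambda^{N+1})$. Since $\G-\G_0=O(\lambda)$, the second equation then shows that $\tilde\R-\sum_{r\leq N}\lambda^r\R_r$ has order $N+1$. The theorem follows by induction.
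\end{proof}

\section{Are the kinetic states positive?}\label{SecPos}

The positivity domain of $\R$ is the set of density matrices $\sigma$ for which $\R\sigma$ is positive on $\mathfrak A$.

\begin{theorem}\label{ThPos}
(a) Let $\R$ be as in Theorem~\ref{ThEx} and $0<\delta\leq1/d$. There is a linear map $\R^\delta$ with $\Tr_R\R^\delta=1$ that takes every density matrix $\sigma\geq\delta I$ to a state reachable from a product state, and
\[
\|\R(X)-\R^\delta(X)\|\lesssim3^{|X|}\lambda^{2q+1}\delta^{-q},\qquad X\geq0.
\]

(b) For any kinetic pair, if $\sigma$ is in the positivity domain, then $e^{\G t}\sigma$ is a density matrix for all real $t$. In case (B), the positivity domain of the pair of Theorem~\ref{ThEx} is exactly $\{\rho_*\}$.
\end{theorem}

\begin{proof}
(a) Take $t=\kappa\delta\lambda^{-2}$ with a small constant $\kappa$. By (\ref{Lam}), $\|\Lambda(t)^{-1}-e^{-\G_0t}\|\leq\delta$. Hence $\Lambda(t)^{-1}\sigma$ is a density matrix whenever $\sigma\geq\delta I$. Put $\R^\delta=\U(t)\R_0\Lambda(t)^{-1}$ and apply (\ref{R1}) with $\mu=0$.

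(b) For every matrix $A$ and every real $t$,
\[
\Tr[A^*A\,e^{\G t}\sigma]=(\R\sigma)\big(\hat A(t)^*\hat A(t)\big)\geq0.
\]
The trace is conserved, so $e^{\G t}\sigma$ is a density matrix. In case (B), it follows that $\sigma-\rho_*=e^{\G t}(e^{-\G t}\sigma-\rho_*)\to0$ as $t\to+\infty$. Thus $\sigma=\rho_*$.

Conversely, by Theorem~\ref{ThRel} an evolved product state converges to $\R\rho_*$ on $X\geq0$, with a uniform bound $c\,3^{|X|}$. Applying $\U(T)$ extends the convergence to $X\geq-T$. So $\R\rho_*$ is a limit of states on $\mathfrak A$ and is positive.
\end{proof}

Part (b) uses the fields at negative times, which remember the past of the system. One might hope that positivity can be recovered on $\mathfrak A_+$, which is all that the forward evolution sees. For thermal reservoirs it fails even there.

We call the model \emph{thermal} if the interacting dynamics has a $\beta$-KMS state $\omega_\beta$, $0<\beta<\infty$, given by a density operator on $\mathcal H_S\otimes\mathcal F$. This is known for a thermal Bose field under standard conditions on the form factors \cite{BFS,DJP}. Besides stationarity, we use one consequence of the KMS condition. For every matrix $A$ there is a finite positive measure $m_A$ such that
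\begin{equation}\label{KMS}
\omega_\beta\big(\hat A(t)^*\hat A(t')\big)=\int e^{i\nu(t'-t)}m_A(d\nu),\qquad\int e^{-\beta\nu}m_A(d\nu)<\infty.
\end{equation}

\begin{theorem}\label{ThKMS}
Let the model be thermal, let (B) hold, and let $\R$ be as in Theorem~\ref{ThEx}.

(a) The functionals $\R\rho_*$ and $\omega_\beta$ agree on the $*$-algebra generated by the operators $\hat A(t)$ and $e^{iaB(x)}$ with nonnegative times and real $a$. In particular, $\rho_*$ is the mean force Gibbs state.

(b) Let $(\R',\G')$ be any kinetic pair such that $\R'\rho_*=\R\rho_*$ and $e^{\G't}\to0$ on traceless matrices as $t\to+\infty$. If $\xi$ is a traceless Hermitian matrix and both $\R'(\rho_*\pm\xi)$ are positive on $\mathfrak A_+$, then $\xi=0$.
\end{theorem}

\begin{proof}
(a) An element $b$ of this algebra is both a Dyson-type series in nonnegative times and a bounded operator. The vectors obtained by applying $\mathfrak A$ to $\mathcal H_S\otimes{}$vacuum are dense, and their states have $\mu<\infty$. For such a unit vector $\Psi$, Theorem~\ref{ThRel} gives
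\[
\langle\Psi,\hat b(t)\Psi\rangle\to(\R\rho_*)(b)\qquad\text{as }t\to+\infty.
\]
Since $\|\hat b(t)\|=\|b\|$, the convergence extends to all unit vectors and all density operators. Applying it to the stationary state $\omega_\beta$ proves (a).

(b) Put $\omega_\pm=\R'(\rho_*\pm\xi)$. By the Cauchy--Schwarz inequality, for every Dyson-type series $b$ in nonnegative times,
\[
|(\R'\xi)(b)|^2\leq\tfrac12\big(|\omega_+(b)|^2+|\omega_-(b)|^2\big)\leq(\R\rho_*)(b^*b).
\]
Take $b=\sum_ja_j\hat A(t_j)$ with $t_j\geq0$, and put $g(t)=\Tr[Ae^{\G't}\xi]$. By (\ref{Pair}), part (a) and (\ref{KMS}),
\[
\Big|\sum_ja_jg(t_j)\Big|^2\leq\int\Big|\sum_ja_je^{i\nu t_j}\Big|^2m_A(d\nu).
\]
The Riesz theorem gives $f\in L^2(m_A)$ such that
\[
g(t)=\int e^{i\nu t}f(\nu)\,m_A(d\nu),\qquad t\geq0.
\]
By (\ref{KMS}), the right-hand side is bounded and continuous in the strip $0\leq\operatorname{Im}t\leq\beta/2$ and analytic inside it. The function $g$ is entire. The two sides agree on a boundary interval, so by the reflection principle they agree on the whole strip. Hence $g$ is bounded on the real line. Since $A$ is arbitrary, $e^{-\G't}\xi$ is bounded, and $\xi=e^{\G't}e^{-\G't}\xi\to0$.
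\end{proof}

Part (a) proves the relation between the mean force Gibbs state and the joint Gibbs state suggested in Ref.~\cite{Tr}. The argument in part (b) is a positive-temperature relative of Khalfin's theorem on nonexponential decay \cite{Khalfin}. A conflict between the KMS condition and exact quantum regression was pointed out by Talkner \cite{Talkner}.

\section{Discussion and conclusions}

We have shown that the Bogoliubov ansatz is realized by exact solutions of the von Neumann equation at fixed small coupling. These solutions attract a wide class of correlated and uncorrelated states, and the corrections to the Redfield equation found in Ref.~\cite{Tr} form the asymptotic expansion of their generator. Exponential decay of correlations is not needed. In case (B) the result covers, for example, the spectral density $\omega^3e^{-\omega/\omega_c}$ at any temperature, for which $p=4$.

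Two points of the formal picture have to be amended. First, the boundary condition fixes the pair $(\R,\G)$ only order by order. At fixed coupling it admits many solutions (Remark~\ref{RemNon}), and the relevant ones are selected by fast attraction. Second, the relaxing kinetic states are Hermitian functionals and are not positive. Theorems~\ref{ThPos} and~\ref{ThKMS} show that this is not an artifact of our construction. For rapidly decaying correlations, each kinetic state with a fixed faithful $\rho_S$ differs on $\mathfrak A_+$ from a physical state by less than any power of $\lambda$.

Several questions remain open here. Our estimates require $p>2$, so they exclude an Ohmic reservoir with a $t^{-2}$ tail. The loss of powers in case (A) comes from possibly ill-conditioned spectral projections, and we do not claim that it is necessary. We have not sought exponential rates for exponentially decaying correlations, and we make no claim that the series converge. We also leave open whether $\G$ can be brought to the Gorini--Kossakowski--Lindblad--Sudarshan form.

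\begin{thebibliography}{99}

\bibitem{Bog} N.~N. Bogoliubov, \emph{Problems of a Dynamical Theory in Statistical Physics} (Gostekhizdat, Moscow, 1946).

\bibitem{Tr} A.~Trushechkin, Derivation of the Redfield quantum master equation and corrections to it by the Bogoliubov method, Proc. Steklov Inst. Math. \textbf{313}, 246 (2021); arXiv:2108.03128.

\bibitem{Davies} E.~B. Davies, Markovian master equations, Commun. Math. Phys. \textbf{39}, 91 (1974).

\bibitem{MerkliRes} M.~Merkli, Quantum Markovian master equations: resonance theory shows validity for all time scales, Ann. Phys. \textbf{412}, 167996 (2020).

\bibitem{MerkliCorr} M.~Merkli, Correlation decay and Markovianity in open systems, arXiv:2107.02515.

\bibitem{DK} W.~De Roeck and A.~Kupiainen, `Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion, Commun. Math. Phys. \textbf{305}, 797 (2011).

\bibitem{AN} J.~Agerskov and F.~Nathan, Markovian quantum master equations are exponentially accurate in the weak coupling regime, arXiv:2603.04504.

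\bibitem{Brandner} K.~Brandner, Dynamics of micro and nanoscale systems in the weak-memory regime, arXiv:2411.12595 and arXiv:2411.12596.

\bibitem{NBW} K.~Nestmann, V.~Bruch, and M.~R. Wegewijs, How quantum evolution with memory is generated in a time-local way, Phys. Rev. X \textbf{11}, 021041 (2021).

\bibitem{Ter} A.~E. Teretenkov, Non-perturbative effects in corrections to quantum master equation arising in Bogolubov--van Hove limit, arXiv:2008.02820.

\bibitem{Lampert} L.~Lampert et al., Sixth-order time-convolutionless master equation and beyond: late-time resummations, two types of divergences, and the limits of validity, arXiv:2406.11088.

\bibitem{Pechukas} P.~Pechukas, Reduced dynamics need not be completely positive, Phys. Rev. Lett. \textbf{73}, 1060 (1994).

\bibitem{TK} Y.~Tanimura and R.~Kubo, Time evolution of a quantum system in contact with a nearly Gaussian--Markoffian noise bath, J. Phys. Soc. Jpn. \textbf{58}, 101 (1989).

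\bibitem{NR} F.~Nathan and M.~S. Rudner, Universal Lindblad equation for open quantum systems, Phys. Rev. B \textbf{102}, 115109 (2020).

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich, and I.~M. Sigal, Return to equilibrium, J. Math. Phys. \textbf{41}, 3985 (2000).

\bibitem{DJP} J.~Derezi\'nski, V.~Jak\v si\'c, and C.-A. Pillet, Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states, Rev. Math. Phys. \textbf{15}, 447 (2003).

\bibitem{Khalfin} L.~A. Khalfin, Contribution to the decay theory of a quasi-stationary state, Sov. Phys. JETP \textbf{6}, 1053 (1958).

\bibitem{Talkner} P.~Talkner, The failure of the quantum regression hypothesis, Ann. Phys. \textbf{167}, 390 (1986).

\end{thebibliography}

\end{document}
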